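\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Ci}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{R\'emy's diffusion on Brownian spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Marzouk recently turned a local version of R\'emy's algorithm into a diffusion on Brownian trees. We construct such a diffusion for the Brownian sphere. It is the scaling limit of a Markov chain that grows a uniform random quadrangulation one face at a time. The limit surface evolves continuously, receives all its area at one continuously moving point, and is homeomorphic to the sphere at all times simultaneously. When rescaled to unit area, it converges in law to the Brownian sphere from every initial state.
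\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about a Markov chain whose $n$th state is a uniform planar quadrangulation with $n$ faces, and about its scaling limit, which we call \textsc{R\'emy's diffusion on Brownian spheres}. We define the chain, sketch the limit, and state three theorems.

\subsection{Growing a quadrangulation with four moves}\label{sec:chain}

R\'emy's algorithm~\cite{Rem} grows a uniform binary tree by insertions at independent uniform locations. Bacher, Bodini, and Jacquot~\cite{BBJ} showed that successive locations can be chosen close to each other, and Curien and Marzouk~\cite{CM} proved that the resulting chain rescales to a diffusion on Brownian trees. Their wider aim is to study canonical random objects through Markovian dynamics. For surfaces, the canonical object is the Brownian sphere, the scaling limit of uniform quadrangulations~\cite{LG13,Mie13}.

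A \textbf{labelled tree} of size $n$ is a rooted plane tree with $n$ edges, with integer labels on the vertices. The labels are defined up to a common translation and vary by $-1$, $0$ or $1$ along each edge. The Cori--Vauquelin--Schaeffer construction~\cite{CS} adds a vertex $v_*$, joins each corner to its \textbf{successor}, and erases the edges of the tree. The successor is the next corner in contour order with a smaller label, or $v_*$ if there is none. The result is a quadrangulation with $n$ faces, which is uniform among rooted quadrangulations when the tree is uniform.

Given a labelled tree with a \textbf{marked} vertex $x$, consider the following four moves.
\begin{itemize}
\item[$\uparrow$] Give $x$ a new last child, and mark this child.
\item[$\rightarrow$] Give $x$ a new last child, and keep the mark at $x$.
\item[$\leftarrow$] Insert a new leaf as the sibling just before $x$, and mark this leaf.
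\item[$\downarrow$] Give the parent $y$ of $x$ a new last child, which adopts $x$ and the later siblings of $x$, and mark $y$.
\end{itemize}
The new edge receives an independent uniform label increment in $\{-1,0,1\}$, and the other edges keep theirs.

Let $T_0$ be a single marked vertex. To pass from $T_n$ to $T_{n+1}$, draw a uniform move and apply it. This is impossible when the mark is at the root and the move is $\leftarrow$ or $\downarrow$. We call such a step \textbf{exceptional} and proceed as follows.
\begin{itemize}
\item With probability $1/(2n+1)$, apply $\uparrow$ or $\rightarrow$, chosen by a fair coin.
\item Otherwise, \textbf{re-root} the tree at a uniform oriented edge. Move the mark to the endpoint of the former root edge that is farther from the new root, and apply a new uniform move.
\end{itemize}
The marked tree $T_n$ is uniform for every $n$ (Lemma~\ref{lem:uniform}), hence so is the associated quadrangulation $Q_n$. Note that the root may jump, but the mark never travels far.

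\subsection{Continuum surface growth}

In the limit, the tree is a real tree $\T_t$ of mass $t$. It has a planar structure, continuous labels, a root, and a marked point $x_t$. We call these data the \textbf{state} $\omega_t$. They define a pseudo-distance $D_t$ on $\T_t$, whose quotient is a marked measured metric space $\bS(\omega_t)$, see Section~\ref{sec:codings}. The height of $x_t$ follows a Brownian motion, and the state evolves as follows.
\begin{itemize}
\item When the marked point goes up, it creates new branches. Each one is placed on the left or on the right by a fair coin.
\item When it goes down, it doubles the length of its ancestral line. The added length carries new Brownian label increments, which shift all the labels above it.
\item When it reaches the root, a new root is sampled from the mass measure.
\end{itemize}
The stretching and gluing of the metric tree is that of~\cite{CM}. On the surface, the shift of labels may be pictured as a piece sliding along geodesics issued from $x_t$. Points are never removed, so $\T_s\subset\T_t$ for $s\le t$.

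If $\bS$ is a marked measured metric space, let $c\cdot\bS$ be obtained by multiplying distances by $c$ and masses by $c^4$. Let $\mathbf Q_n$ be the vertex set of $Q_n$, with $(9/8)^{1/4}$ times the graph distance, the counting measure, and the marked vertex. We use the marked Gromov--Hausdorff--Prokhorov (GHP) distance~\cite[Section~6]{Mie09}.

\begin{thm}[Scaling limit of the growing quadrangulation]\label{thm:main}
We have
\[
\bigl(n^{-1/4}\cdot\mathbf Q_{\lfloor nt\rfloor}\bigr)_{t\ge0}\ \xrightarrow[n\to\infty]{(d)}\ (\bS_t)_{t\ge0},
\]
uniformly on compact sets for the marked GHP distance. The limit is continuous, and $\bS_t=\bS(\omega_t)$ for $t>0$, where $(\omega_t)_{t>0}$ is the Markov process of Section~\ref{sec:dyn}. For each $t>0$, the space $\bS_t$ is a Brownian sphere of area $t$ marked at a uniform point.
\end{thm}

The convergence of the trees does not imply this theorem, because the passage from labelled trees to surfaces is not continuous. The theorem of Le~Gall and Miermont identifies the limit at one time, but says nothing about exceptional times. The new ingredient is a deterministic estimate, Proposition~\ref{prop:surgery}: modifying a labelled tree near one point barely changes the surface, even though labels are shifted far from this point. The locality of the chain is thus what makes the limit continuous. The same argument controls the topology at all times.

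\begin{thm}[Topology and locality]\label{thm:sphere}
\leavevmode
\begin{enumerate}
\item Almost surely, $\bS_t$ is homeomorphic to the two-dimensional sphere for every $t>0$.
\item Fix $t>0$. Almost surely, for every $r>0$ there exists $\eta>0$ such that $D_s(a,b)=D_t(a,b)$ for all $s\in[t,t+\eta]$ and all $a,b\in\T_t$ satisfying
\[D_t(a,x_t)+D_t(x_t,b)\ge D_t(a,b)+r.\]
\end{enumerate}
\end{thm}

In words, at a typical time the distance between two points does not move, unless the marked point lies on a geodesic between them. The last result characterises the Brownian sphere as the only equilibrium of the rescaled dynamics.

\begin{thm}[Convergence to equilibrium]\label{thm:ergo}
Start the continuum dynamics from any state in the sense of Definition~\ref{def:state}. Then $t^{-1/4}\cdot\bS(\omega_t)$ converges in distribution as $t\to\infty$, for the marked GHP topology, to the Brownian sphere of unit area marked at a uniform point.
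\end{thm}

Two limitations should be kept in mind. Locality is claimed at fixed times only: when $x_t$ is not a leaf of $\T_t$, the sliding piece is macroscopic. Also, the Markov property is stated for the surface together with the tree that codes it. For a Brownian sphere, this tree can be recovered from two distinguished points and an orientation~\cite{AJKM}, but we do not use this fact.

\subsubsection*{Dynamics on random trees and surfaces}

Processes of Brownian trees include root growth with re-grafting~\cite{EPW}, the Aldous diffusion~\cite{FPRW}, and the erasure of~\cite{CCFT}. The closest work is~\cite{CM}, from which we take the stretching and gluing, the independence statement in Lemma~\ref{lem:uniform}, and the idea of proving ergodicity by waiting for a dominant Brownian subtree. There, the marked point jumps when it hits the root, and a continuous version is left for future work. Moving the root instead keeps the marked point continuous and shortens the proof of ergodicity. Remark~\ref{rem:direct} gives the continuum proof of invariance for trees that was missing in~\cite{CM}.

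For maps, Bettinelli~\cite{Bet} lifted R\'emy-type bijections to quadrangulations, where they cut and slide along geodesics. Caraceni and Stauffer~\cite{CSt2} grew uniform quadrangulations by local insertions of faces. Edge flips have been studied through their mixing times~\cite{Bud,CSt1}, and Dub\'edat and Shen~\cite{DS} constructed a Langevin dynamics for Liouville measures. We know of no earlier functional scaling limit, as metric spaces, for a Markov chain on uniform quadrangulations.

Our surgery estimate rests on the fact that a shortest path need not return to a geodesic it has left, which is also used for gluing surfaces in~\cite{LG13,BM}. Parities turning into coins at the local minima of Brownian motion appear in~\cite{BBFGP}. The use of Moore's theorem follows~\cite{LGP}.

\section{Preliminaries on the discrete dynamics}

\subsection{Uniformity and exceptional steps}

\begin{lem}[The tree stays uniform]\label{lem:uniform}
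The marked labelled tree $T_n$ is uniform, and is independent of the set of exceptional steps up to time $n$. Steps are exceptional independently of each other, with probability $1/(2n+2)$ for the step from $T_n$ to $T_{n+1}$.
\end{lem}

\begin{proof}
The label increments are i.i.d.\ and independent of the moves, so we ignore them. Each move inserts one edge, and contracting this edge gives back the former tree. The move can be read from its result.
\begin{itemize}
\item If the marked vertex is childless, the move was $\uparrow$ when this vertex is a last child. Otherwise it was $\leftarrow$, and the former mark is the next sibling.
\item If the marked vertex has children, the move was $\rightarrow$ when the last one is childless. Otherwise it was $\downarrow$, and the former mark is the first child of the last child.
\end{itemize}
Hence the allowed pairs (marked tree of size $n$, move) are in bijection with the marked trees of size $n+1$.

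Suppose that $T_n$ is uniform and independent of the exceptional steps so far. The next step is exceptional with probability $\frac1{n+1}\cdot\frac12$. If it is not, the pair is uniform among allowed pairs. If it is, the unmarked tree is uniform. Exchanging the roles of the two oriented edges shows that re-rooting produces a uniform tree marked at a uniform non-root vertex. Each tree has $4n$ allowed pairs with the mark away from the root, and two with the mark at the root. The weights $2n/(2n+1)$ and $1/(2n+1)$ therefore make the pair uniform again.
\end{proof}

In particular, the re-rooting times divided by $n$ converge to a Poisson process on $(0,\infty)$ with intensity $\mathrm dt/(2t)$.

\subsection{The dynamics between two exceptional steps}

Fix a \textbf{period} between two exceptional steps. The root $\rho$ does not move, and we give it label $0$. Let $e_j$ be the edge born at step $j$, and let $H_j$ be the height of the mark in $T_j$. Set $H_{j-1/2}=H_{j-1}+\frac12$ if the $j$th move is $\uparrow$ or $\rightarrow$, and $H_{j-1/2}=H_{j-1}-\frac12$ otherwise. Then $2H$, read at half-integer times, is a simple random walk. The period ends when this walk is about to become negative. Minima of $H$ will include half-integer times.

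The \textbf{spine} is the path from the root to the mark. The \textbf{level} $\lambda_j(a)$ of an edge $a$ of $T_j$ is:
\begin{itemize}
\item $r$, if $a$ is the $r$th edge of the spine, or hangs on the left of the spine at height $r<H_j$;
\item $r+\frac12$, if $a$ hangs on the right of the spine at height $r<H_j$;
\item $H_j$, if $a$ lies above the mark.
\end{itemize}
The root has level $0$. For an integer $r<H_j$, let $g_j(r)$ be the edge born at the first step $k>j$ with $H_k=r$. For an integer $r\le H_j$, let $U_j(r)$ be the label of the spine at height $r$, and let $V_j(r)$ be the sum of the increments of $g_j(0),\dots,g_j(r-1)$. We interpolate both linearly. Finally, identify each edge with its upper endpoint, and write $d_j$ and $Z_j$ for distances and labels in $T_j$.

\begin{lem}[Levels, distances, and labels]\label{lem:levels}
Let $j\le k$ be in the same period and let $m=\min_{[j,k]}H$. Let each of $a,b$ be an edge or the root of $T_j$. Then
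\begin{equation}\label{eq:lev}
\lambda_k(a)=\lambda_j(a)\wedge m,\qquad \lambda_k(e_k)=H_k .
\end{equation}
Moreover, up to additive errors bounded by a universal constant,
\begin{equation}\label{eq:dz}
\begin{aligned}
d_k(a,b)&=d_j(a,b)+|\lambda_j(a)\vee m-\lambda_j(b)\vee m|,& Z_k(a)&=Z_j(a)+V_j(\lambda_j(a))-V_j(\lambda_k(a)),\\
d_k(e_k,a)&=H_k+d_k(\rho,a)-2\lambda_k(a),& Z_k(e_k)&=U_k(H_k).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Consider one move, with the mark at height $h$. The moves $\uparrow$ and $\rightarrow$ change no existing level. The move $\leftarrow$ turns level $h$ into $h-\frac12$. The move $\downarrow$ turns levels $h$ and $h-\frac12$ into $h-1$. In all cases the level of the new edge is the new height of the mark. This proves~\eqref{eq:lev}.

An existing edge gains an ancestor only in a move $\downarrow$, and it does so exactly when its level exceeds the new height of the mark. By~\eqref{eq:lev}, the ancestors gained by $a$ between times $j$ and $k$ are the edges $g_j(r)$ with $m\le r<\lambda_j(a)$. This gives the first line of~\eqref{eq:dz}. The second line holds because $e_k$ is incident to the mark, and the ancestral line of $a$ leaves the spine at height $\lfloor\lambda_k(a)\rfloor$.
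\end{proof}

The side on which an edge hangs is thus given by the parity of a minimum of $2H$. Throughout the paper, $B$ is a Brownian motion with variance $1/4$ per unit of time, so that $2B$ is standard.

\begin{lem}[Parities become coins]\label{lem:parity}
Let $2H$ be an unstopped simple random walk, started from an even integer, such that $(2n)^{-1/2}H_{n\cdot}\to B$ in law. Attach independent fair coins to the local minima of $B$. Jointly with this convergence and for all rational $0\le a<b$, the parity of $2\min_{[\lfloor na\rfloor,\lfloor nb\rfloor]}H$ converges to the coin attached to the minimum of $B$ on $[a,b]$.
\end{lem}

\begin{proof}
For a simple random walk $S$ started from $0$, the reflection principle gives, for $i\ge0$ and $y\ge-i$,
\[
\Pb\Bigl(\min_{[0,N]}S=-i,\ S_N=y\Bigr)=\frac{2(y+2i+1)}{N+y+2i+2}\,\Pb(S_N=y+2i).
\]
By the local limit theorem, the parity of the minimum is asymptotically uniform and independent of the rescaled minimum and endpoint. Apply this to the independent pieces of the walk along a finite rational subdivision. The minimum over a union of pieces is attained in one of them, which is determined in the limit by the rescaled minima and increments. As the subdivision is arbitrary, the claim follows.
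\end{proof}

\section{Surgery on surfaces coded by trees}

\subsection{Preliminaries on codings}\label{sec:codings}

We use one formalism for discrete and continuum surfaces. A \textbf{coding} is a triple $(\Ci,\sim,Z)$, where $\Ci$ is an oriented circle, $\sim$ is an equivalence relation on $\Ci$, and $Z\colon\Ci\to\mathbb R$ is continuous and constant on classes. A \textbf{chain} is a finite sequence of points in which each step is of one of two kinds:
\begin{itemize}
\item a \emph{jump} between two equivalent points, which is free;
\item the \emph{crossing} of a closed arc $I$ from one end $u$ to the other end $v$, which costs $Z(u)+Z(v)-2\min_IZ$.
\end{itemize}
Let $D(u,v)$ be the infimum of the costs of chains from $u$ to $v$. This is a continuous pseudo-distance, and $D(u,v)\ge|Z(u)-Z(v)|$. Write $u\approx v$ when $u$ and $v$ are the ends of an arc of zero cost. The quotient $\Ci/{\approx}$ is the real tree with contour function $Z$, and its metric is the cost of the cheaper crossing.

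\subsubsection*{Quadrangulations}

Let $\ell_0,\dots,\ell_{2n-1}$ be the labels of the corners of a labelled tree, in contour order. On $\Ci=\mathbb R/2n\Z$, set $Z(i)=\ell_i$ and $Z(i+\frac12)=\ell_i-1$, and interpolate linearly. Let $\sim$ identify two integers when they are corners of the same vertex, and nothing else.

Distinct corners are distinct points of $\Ci/{\approx}$, and the ancestor of $i$ at distance $1$ is the successor of $i$. So $\Ci/{\approx}$ is the metric tree obtained by joining each corner to its successor. It follows that $D$ induces \emph{exactly} the graph distance of the quadrangulation.

\subsubsection*{Continuum surfaces}

A real tree is \emph{binary} if removing a point leaves at most three components. An \emph{orientation} is a cyclic order of the three components at each branch point.

\begin{defi}\label{def:state}
A \textbf{state} consists of an oriented compact binary real tree $(\T,d)$, a continuous function $Z\colon\T\to\mathbb R$ defined up to an additive constant, a finite non-zero measure $\mu$ without atoms, and two distinct points, the root $\rho$ and the mark $x$.
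\end{defi}

A point of degree $k$ has $k$ corners. The cyclically ordered set of all corners is a circle $\Ci$, which projects continuously onto $\T$; this is the classical coding by a contour function, see~\cite{Duq}. Let $\sim$ identify the corners of a same point. We obtain a coding, and hence a continuous pseudo-distance $D$ on $\T$. The \textbf{surface} $\bS(\omega)$ of the state $\omega$ is the metric quotient, with the images of $\mu$ and $x$.

The \textbf{Brownian state} of mass $t$ is built on the plane tree coded by a standard Brownian excursion $\mathbf e$ of duration $t$, with its natural root and measure. Given the tree, $Z$ is centred Gaussian, $Z(a)-Z(b)$ has variance $d(a,b)$, and $x$ is an independent uniform point. Its surface is the marked Brownian sphere of area $t$. The orientations at the branch points are independent fair coins given the metric tree~\cite{Ald}, and the law of the state is invariant under exchanging $\rho$ and $x$. We rely on the following results.

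\begin{thm}[\cite{CS,LG13,Mie13}]\label{thm:LGM}
Consider a uniform labelled tree of size $n$. Let $C_n(i)$ and $L_n(i)$ be the height and label of its $i$th corner, and let $D_n(i,j)$ be the distance in the quadrangulation between the vertices of corners $i$ and $j$. Then
\[
\Bigl((2n)^{-1/2}C_n(2n\cdot),\ \bigl(\tfrac9{8n}\bigr)^{1/4}L_n(2n\cdot),\ \bigl(\tfrac9{8n}\bigr)^{1/4}D_n(2n\cdot,2n\cdot)\Bigr)
\]
converges in law, for the uniform topology, to the functions $(\mathbf e,Z,D)$ of the Brownian state of mass $1$.
\end{thm}

\begin{thm}[\cite{LG07,LGP}]\label{thm:LGP}
Almost surely, the Brownian state satisfies:
\begin{itemize}
\item[(a)] no corner of a point of degree at least $2$ is a one-sided local minimum of $Z$;
\item[(b)] $D(u,v)=0$ if and only if $u\sim v$ or $u\approx v$;
\item[(c)] each class of $\approx$ has at most three points.
\end{itemize}
\end{thm}

\subsection{Changing a tree near a point}

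A \textbf{branch} of a coding is an open arc that is a union of classes of $\sim$, and whose two ends are equivalent (possibly equal). In a state, the corners of a component of $\T\setminus\{p\}$ form a branch, which we say is \emph{based} at $p$. We use the same word for the component itself. In a discrete tree, an edge together with everything on one side of it defines a branch.

Fix disjoint branches $J_1,\dots,J_k$ with $k\ge1$. The complement $K$ of their union is the \textbf{core}. A branch $(p,q)$ has two \textbf{sides},
\[
\Bigl\{u\in[p,q]:Z(u)=\min_{[p,u]}Z\Bigr\}\qquad\text{and}\qquad\Bigl\{u\in[p,q]:Z(u)=\min_{[u,q]}Z\Bigr\}.
\]
A step is \textbf{inner} if it is a jump within a branch, or the crossing of an arc whose interior lies in a branch. Otherwise it is \textbf{outer}. Sides are geodesics: two points of a side are joined by an inner crossing whose cost is the difference of their labels.

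\begin{lem}[Few outer steps]\label{lem:reduce}
Any chain can be replaced, with the same ends and no larger cost, by a sequence made of inner steps, at most $2k+1$ outer crossings, and at most one free \emph{passage} between two points of $K$. This sequence meets $K$ only at the ends of the passage, which may coincide.
\end{lem}

\begin{proof}
Consider an outer crossing with an end $u$ in a branch. Its arc contains the piece going from $u$ to an end of this branch. Split the crossing at a point where $Z$ is minimal on this piece. The cost is unchanged, the first part is inner, and the splitting point lies on a side. Do this at both ends of every outer crossing. Outer jumps have both ends in $K$. So every outer step now has its ends in the $2k+1$ sets given by the sides and the core.

Follow the chain. When the current point lies in one of these sets and the chain visits that set again later, skip to its last visit, giving priority to $K$. A skip within $K$ is the passage. A skip within a side is replaced by the direct inner crossing. This costs no more than the skipped part, since any chain costs at least the difference of the labels of its ends. Each remaining outer step starts from the last visit to one of the $2k+1$ sets, and none is a jump.
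\end{proof}

\begin{prop}[Surgery]\label{prop:surgery}
Consider two codings, with pseudo-distances $D$ and $D'$, which have $k\ge1$ disjoint branches in common. This means that the branches come in the same cyclic order, and are identified by increasing homeomorphisms that preserve the equivalence relations and the label increments. Suppose that $|Z|\le\eps$ and $|Z'|\le\eps$ on the respective cores $K$ and $K'$. Let each point of a branch correspond to its copy, and each point of $K$ to each point of $K'$.
\begin{enumerate}
\item Both cores have diameter at most $4k\eps$, and $|D(u,v)-D'(u',v')|\le28k\eps$ whenever $u',v'$ correspond to $u,v$.
\item If $k=1$ and $D(u,K)+D(K,v)>D(u,v)+64\eps$, then $D'(u',v')=D(u,v)$.
\end{enumerate}
\end{prop}

\begin{proof}
The core consists of $k$ arcs, and consecutive ones are linked by a jump. A crossing within one of them costs at most $4\eps$, which bounds the diameters.

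Take a chain from $u$ to $v$, apply Lemma~\ref{lem:reduce}, and copy the result in the second coding. Inner steps keep their cost. Labels of corresponding points differ by at most $2\eps$, since on a branch this difference is constant and equal to its value at the ends. The same bound then holds for the minima over corresponding arcs. So the cost of each outer crossing changes by at most $8\eps$. The passage costs at most $4k\eps$. Hence
\[D'(u',v')\le D(u,v)+8(2k+1)\eps+4k\eps\le D(u,v)+28k\eps,\]
and the first claim follows by symmetry.

Let now $k=1$, and assume only that $D(u,K)+D(K,v)>D(u,v)+8\eps$. Take a nearly optimal chain and split its outer crossings as in the proof of Lemma~\ref{lem:reduce}. All its points are at distance greater than $4\eps$ from $K$. Those that lie on a side therefore have a label smaller than $-\eps$, in both codings. On each outer crossing, the minimum is then attained at one of the two ends, so the cost is the same in both codings. Thus $D'(u',v')\le D(u,v)$. With $64\eps$ in place of $8\eps$, the first claim shows that the weaker assumption also holds for $D'$, and the reverse inequality follows.
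\end{proof}

\section{Scaling limit of the surface dynamics}

\subsection{Gluing, stretching, and sliding}\label{sec:dyn}

Start from a state whose mass is $\sigma$. We index time by mass, so the dynamics starts at time $\sigma$.

\subsubsection*{Until the mark reaches the root}

Set $Z_\sigma(\rho)=0$. For $a\in\T_\sigma$, let the level $\lambda_\sigma(a)$ be the height of the last common ancestor of $a$ and the mark. Run $B$ from $B_\sigma=d_\sigma(\rho,x_\sigma)$ until the time $\tau$ at which it hits $0$, and write $m_{s,t}=\min_{[s,t]}B$. Given $B$, sample independently:
\begin{itemize}
\item a fair coin for each local minimum of $B$;
\item a Brownian snake $U$ with lifetime $B$, started from the path of labels along the spine;
\item a Brownian snake $V$ with lifetime $B$, started from a standard Brownian path.
\end{itemize}
Recall from~\cite{LG99} that such a snake is a continuous path-valued process in which $U_t$ is defined on $[0,B_t]$. For $s<t$, the path $U_t$ agrees with $U_s$ up to $m_{s,t}$ and then continues as an independent standard Brownian motion.

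A point $x_t$ is born at each time $t$. It has level $\lambda_t(x_t)=B_t$ and height $B_t$. For $s\le t$ and $a,b\in\T_s$, we impose the exact versions of~\eqref{eq:lev} and~\eqref{eq:dz}, namely $\lambda_t(a)=\lambda_s(a)\wedge m_{s,t}$ and
\begin{equation}\label{eq:cont}
\begin{aligned}
d_t(a,b)&=d_s(a,b)+|\lambda_s(a)\vee m_{s,t}-\lambda_s(b)\vee m_{s,t}|,& Z_t(a)&=Z_s(a)+V_s(\lambda_s(a))-V_s(\lambda_t(a)),\\
d_t(x_t,a)&=B_t+d_t(\rho,a)-2\lambda_t(a),& Z_t(x_t)&=U_t(B_t).
\end{aligned}
\end{equation}
These rules are consistent for three times. Indeed, the added distance is the length of the part of the interval between the two levels that lies above $m_{s,t}$, and the label shifts telescope by the snake property. They determine $d_t$ and $Z_t$ on $\T_\sigma\cup\{x_s:\sigma\le s\le t\}$, as jointly continuous functions of $t$ and the points. We identify points at distance $0$, which have equal labels by the snake property, and call the result $\T_t$.

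Computing $d_t(x_a,x_b)$ from~\eqref{eq:cont} shows that $\T_t$ is the tree of~\cite[Section~3.2]{CM}. The part of the old spine above height $m_{\sigma,t}$ is doubled in length, and the tree coded by $s\mapsto2B_s-m_{s,t}$ is glued along it. The mass $\mu_t$ is $\mu_\sigma$ plus the image of the Lebesgue measure under $s\mapsto x_s$, and it has no atoms. Since $d_s\le d_t\le2d_s$ on $\T_s$, we may view $\T_s$ as a closed subtree of $\T_t$.

New branch points correspond to the local minima of $B$. Their heights are almost surely distinct, and avoid any given countable set. So $\T_t$ is binary, and the degrees of $\rho$ and $x_\sigma$ never change. At a local minimum, the three directions lead to the root, to the points born just before, and to those born just after. The coin decides their cyclic order.

\subsubsection*{After the mark reaches the root}

At time $\tau$ we have $x_\tau=\rho$. We then sample a new root proportionally to $\mu_\tau$, and start a new period with independent randomness.

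\begin{lem}[A local Markov process]\label{lem:dyn}
\leavevmode
\begin{enumerate}
\item The re-rooting times do not accumulate.
\item The process $(\omega_t)$ is Markov. The Markov property also holds at the stopping times of $B$ and of the roots.
\item Let $s\le t$ be in one period, and let $\Gamma$ be the part of the spine of $\T_s$ with heights in $[m_{s,t},B_s]$. Each component of $\T_s\setminus\Gamma$ is also a branch of $\T_t$, with the same distances, orientation, and label increments.
\end{enumerate}
Since $\Gamma\subset\{x_u:s\le u\le t\}$, it follows, for all $s\le t$, that a branch whose closure avoids the latter set is common to $\omega_s$ and $\omega_t$.
\end{lem}

\begin{proof}
The initial tree contains two sets of positive mass at some distance $2r>0$ from each other, and distances only increase. Before any given time $A$, each new root is thus at distance at least $r$ from the mark with probability bounded below. The period then lasts longer than $A$ with probability bounded below. This proves the first claim.

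By~\eqref{eq:cont}, the labels along the spine at time $s$ are given by $U_s$. The past up to time $s$ involves $V$ only through the increments of $V_a$ above height $m_{a,s}$, for $a\le s$. Given $B$, these are independent of $V_s$, which is a Brownian path. The coins of later local minima have not been used either. The second claim now follows from the strong Markov property of $B$ and the consistency of~\eqref{eq:cont}.

Finally, the changes in~\eqref{eq:cont} depend on a point only through its projection on $\Gamma$, and all new points are attached to $\Gamma$.
\end{proof}

\subsection{Convergence of the labelled trees}

Fix $0<\delta<A$. Renumber the edges of $T_{\lfloor\delta n\rfloor}$ in order of first visit along the contour started at the mark. Later edges keep their birth time as a number. An \textbf{index} $a\in[0,t]$ refers to the edge number $1\vee\lfloor na\rfloor$. For $t\in[\delta,A]$ and $a,b,c\in[0,t]$, define in $T_{\lfloor nt\rfloor}$:
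\begin{itemize}
\item $d^n_t(a,b)$, the tree distance multiplied by $(2n)^{-1/2}$;
\item $Z^n_t(a)$, the label relative to that of the mark, multiplied by $(9/8n)^{1/4}$;
\item $O^n_t(a,b,c)$, the rescaled length of the shortest leg of the tripod spanned by $a,b,c$, with a sign given by their cyclic order;
\item $D^n_t(a,b)$, the distance in $Q_{\lfloor nt\rfloor}$ multiplied by $(9/8n)^{1/4}$.
\end{itemize}
Neighbours in the tree are at distance at most $2$ in the quadrangulation, so the choice of an endpoint for each edge will not matter.

Start the continuum dynamics from a Brownian state of mass $\delta$, and let $(x_a)_{a\le\delta}$ be its contour started at the mark. Then $(x_a)_{a\le t}$ is a continuous curve that fills $\T_t$ and sends the Lebesgue measure to $\mu_t$. Define $d_t,Z_t,O_t,D_t$ on indices through this curve, with the normalisation $Z_t(t)=0$.

\begin{prop}[Trees, labels, and orientations]\label{prop:trees}
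The functions $(d^n,Z^n,O^n)$ converge in law to $(d,Z,O)$, uniformly in $t$ and the indices. This holds jointly with the convergence of the re-rooting times and of the indices of the successive roots.
\end{prop}

\begin{proof}
At time $\delta$, this follows from Lemma~\ref{lem:uniform} and Theorem~\ref{thm:LGM}, because the $i$th edge is first visited at contour time $2i+O(\text{height of the tree})$. The number of periods is tight by Lemma~\ref{lem:uniform}, so we may argue by induction on periods. Assume that the convergence holds almost surely up to the beginning $\sigma$ of a period. The rescaled initial levels then converge, since up to negligible errors they are linear combinations of distances. So does the initial path of labels along the spine.

\textsc{Step 1: the walk and the snakes.} The rescaled walk converges to $B$, together with the end of the period and with the parities of Lemma~\ref{lem:parity}. Condition on the walk. For $i<j$, the paths $U_i$ and $U_j$ use the same edges up to height $\min_{[i,j]}H$, within one unit, and distinct edges above. The same is true of $V_i$ and $V_j$. Only $V$ uses edges born from a move $\downarrow$ in this period, and it uses no others. The increments of new edges are independent, bounded and centred, with variance $2/3$. Our scalings turn this into variance $1$ per unit of length. The central limit theorem thus gives the finite-dimensional marginals of two independent Brownian snakes, whatever the parities.

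The difference $V_i(r\wedge H_i)-V_j(r'\wedge H_j)$ involves at most $|r-r'|+2\operatorname{osc}_{[i,j]}H+O(1)$ increments. The same holds for $U$, once the contribution of the initial path is removed. On bounded time intervals, the $p$th moment of the rescaled difference is therefore at most $C_p(|r-r'|^{p/2}+|s-t|^{p/4})$, in terms of rescaled heights and times on the lattice. Kolmogorov's criterion gives tightness. We may now assume that the walk, the snakes and the parities converge almost surely.

\textsc{Step 2: distances and labels.} A bounded number of applications of Lemma~\ref{lem:levels} expresses $d^n$ and $Z^n$ in terms of the initial data, the walk and the snakes, up to vanishing errors. The limit is given by the same expressions~\eqref{eq:cont}. So the convergence is uniform, and so is that of $|O^n|$.

\textsc{Step 3: orientations.} Consider two triples of indices that lie in the same three directions around a branch point of the limit. By Step~2, they eventually have the same cyclic order in the discrete tree, even if they are slightly perturbed. It is thus enough to treat one triple per branch point. Inserting edges and re-rooting preserve cyclic orders, which settles the old branch points.

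For a new one, take times $a<b$, at rational distances from $\sigma$, such that the corresponding local minimum is the minimum of $B$ on $[a,b]$. When the edge of index $b$ is born, it is incident to the mark. The edge of index $a$ then hangs off the spine, and by~\eqref{eq:lev} its level is the minimum of $H$ between the two birth times. So the parity of twice this minimum gives the cyclic order of the root, $a$ and $b$. This parity converges to the coin.

\textsc{Step 4: the next root.} With probability tending to $1$, the period ends with a re-rooting at a uniform edge. Its index converges to a uniform index, that is, to a point sampled from the mass measure. This point almost surely differs from the mark, which completes the induction.
\end{proof}

\subsection{Convergence of the surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep $0<\delta<A$, and let $\mathcal Q$ be a countable dense subset of $[\delta,A]$ containing $\delta$. From any subsequence, extract one along which Proposition~\ref{prop:trees} holds jointly with Theorem~\ref{thm:LGM} at all times of $\mathcal Q$. We include the contour time of the mark, whose limit is uniform and independent of the labelled tree at that time. By Skorokhod's theorem, we may assume that all these convergences are almost sure.

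\textsc{Step 1: fixed times.} Let $t\in\mathcal Q$. Pair the index of each edge with the rescaled contour time of its first visit. Along a further subsequence, these sets of pairs converge for the Hausdorff distance, and their rescaled counting measures converge weakly. The limit is a correspondence between $\omega_t$ and the Brownian state given by Theorem~\ref{thm:LGM}. It preserves tree distances, labels, orientations, roots and marks, and it carries a coupling of the masses. So it is an isomorphism.

This has two consequences. First, $\omega_t$ is a Brownian state of mass $t$. Second, $D^n_t\to D_t$ uniformly on $[0,t]^2$, since $D$ is a function of the oriented labelled tree and the argument applies within every subsequence.

\textsc{Step 2: equicontinuity in time.} Let $n=\infty$ refer to the limit. We claim that for every $\eps>0$ there exists $\eta>0$ such that, for all large $n\le\infty$,
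\begin{equation}\label{eq:equi}
|D^n_t(a,b)-D^n_s(a\wedge s,b\wedge s)|\le 85\eps\qquad\text{whenever }\delta\le s\le t\le(s+\eta)\wedge A,\quad a,b\le t.
\end{equation}
We choose three constants in turn, using the uniform convergence to continuous limits.

Choose $R>0$ so that, at all times, the labels within tree distance $2R$ of the mark are at most $\eps/2$ in absolute value. Take also $R$ smaller than a quarter of the diameter of $\T_\delta$.

Next, consider the branches pointing away from the mark and based at distance $r$ from it. For some $r\in(0,R)$, at all times and for all large $n\le\infty$, at most three of them reach distance $R$ from the mark. Otherwise, letting $r\to0$ and using compactness, we would find a time $t$ and four points at distance at least $R$ from $x_t$, lying in distinct components of $\T_t\setminus\{x_t\}$. This is impossible in a binary tree. By the choice of $R$, at least one branch does reach distance $R$.

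Finally, choose $\eta$ so that $d^n_t(a,t)<r/2$ for all $a\in[t-\eta,t]$.

Let $s\le t\le s+\eta$, and select the one, two or three long branches at time $t$. Their closures contain nothing born between $s$ and $t$, so they are also branches at time $s$. This follows by contracting the new edges if $n<\infty$, and from Lemma~\ref{lem:dyn} if $n=\infty$. Since distances increase with time, both cores lie within distance $2R$ of the respective marks. The indices in $[s,t]$ belong to the core. Proposition~\ref{prop:surgery} with $k\le3$ now gives~\eqref{eq:equi}.

\textsc{Step 3: times away from zero.} Steps 1 and 2 show that $D^n\to D$ uniformly in $t\in[\delta,A]$ and in the indices, and that $D$ is jointly continuous. The indices provide a correspondence and a coupling of the measures, because all vertices but two are upper endpoints of edges. The mark is incident to the last edge born. This gives the uniform marked GHP convergence on $[\delta,A]$, and the continuity of the limit. The law of the limit does not depend on the subsequence.

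By Step 1 and the Markov property, the processes started from Brownian states at different times $\delta$ are consistent. Kolmogorov's extension theorem defines $(\omega_t)_{t>0}$.

\textsc{Step 4: small times.} Let $\Delta_k$ be the difference between the extreme labels of $T_k$. The diameter of $Q_k$ is at most $2\Delta_k+2$. Fix $N$ and condition on the unlabelled evolution. For $k\le N$, the label differences of $T_k$ are obtained from $T_N$ by keeping only the increments of the first $k$ edges born. They form the partial sums of independent symmetric random vectors, with supremum norm $\Delta_k$. L\'evy's maximal inequality yields
\[\Pb\Bigl(\max_{k\le N}\Delta_k>y\Bigr)\le2\,\Pb(\Delta_N>y).\]
Take $N=\lfloor\delta n\rfloor$ and recall that $N^{-1/4}\Delta_N$ is tight. On $[0,\delta]$, the rescaled surfaces are thus uniformly close to a point of zero mass, with high probability when $\delta$ is small. This extends both the convergence and the continuity to time $0$.
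\end{proof}

\begin{rem}[Invariance of the Brownian tree, without the discrete model]\label{rem:direct}
Let $\mathbf n$ be the It\^o measure of $B$, and $\zeta$ the duration of an excursion $e$. Under $\mathbf n(\mathrm de)\mathbf 1_{t<\zeta}\,\mathrm dt$, Bismut's decomposition states that $e_t$ is distributed as a multiple of the Lebesgue measure. Given $e_t$, the subexcursions on the two sides of time $t$ form independent Poisson processes with the same intensity $c\,\mathrm dr\otimes\mathbf n$.

The tree coded by $2e$ and marked at $t$ thus has a spine of length $2e_t$, with subtrees at rate $c$. The tree grown by $e$ up to time $t$ is coded by $s\mapsto2e_s-\min_{[s,t]}e$. It has a spine of length $e_t$, with subtrees of the same law at the same rate. The two measures on marked trees are therefore proportional. By scaling, under $\mathbf n(\,\cdot\mid\zeta>t)$ the tree grown up to time $t$ is a marked Brownian tree of mass $t$. Given $\zeta$, the tree grown up to time $\zeta$ is coded by $2e$, so it is Brownian too. The Markov property of $\mathbf n$ and an induction on periods give the invariance, whether one resamples the root or the mark. The latter case is~\cite[(1.2)]{CM}.
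\end{rem}

\section{The surface is always a sphere}

We work on the almost sure event that $\omega_q$ is as in Theorem~\ref{thm:LGP} for all rational $q>0$. The masses of the Brownian states are carried by leaves, hence so are those of their subtrees. All the roots are therefore leaves, and the mark is a leaf at each re-rooting time.

\subsection{Branches come from rational times}

Call a branch of $\omega_t$ \textbf{tame} if, for some rational $q$, it is also a branch of $\omega_q$, based there at a point that is not a leaf.

\begin{lem}[Tame branches]\label{lem:tame}
For every $t>0$, each branch of $\omega_t$ that is based at a point $p$ of degree at least $2$ and does not contain $x_t$ is tame.
\end{lem}

\begin{proof}
If $p\ne x_t$, the closure of the branch avoids the marked point during a short time after $t$, and Lemma~\ref{lem:dyn} applies. If $p=x_t$, then $t$ is not a re-rooting time. A branch at $x_t$ that does not contain the root is unchanged until the end of the period, again by Lemma~\ref{lem:dyn}.

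There remains the branch at $x_t$ that contains the root. As $x_t$ is not a leaf, some point $a$ lies strictly above it. This point was born before some rational time $q<t$ of the same period. From $B_t=\lambda_t(a)\le m_{q,t}$ we get $B_t=m_{q,t}$. So $x_t$ is the lowest point of the segment $\Gamma$ associated with the times $q$ and $t$, and the branch was already there at time $q$. Its base separates $a$ from the root.
\end{proof}

\begin{prop}[No other identification]\label{prop:ab}
For every $t>0$, the state $\omega_t$ has properties (a) and (b) of Theorem~\ref{thm:LGP}.
\end{prop}

\begin{proof}
Let $u$ be a corner of a point $p$ that is not a leaf. A small one-sided neighbourhood of $u$ lies in the closure of a branch based at $p$. If this branch does not contain $x_t$, it is tame. Otherwise, choose a point strictly between $p$ and $x_t$; the branch based there that contains $p$ is tame. In both cases (a) is inherited from a rational time.

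It follows that no corner has a non-trivial class for both $\sim$ and $\approx$. Their union $\simeq$ is thus a closed equivalence relation. We must show that $D_t(u,v)=0$ implies $u\simeq v$.

\textsc{Step 1: within a tame branch.} Let $J$ be tame, with associated time $q$. Let $D_J$ be the continuous pseudo-distance on its closure defined by inner chains. We claim that $D_J(u,v)=0$ implies $u\simeq v$ in $\omega_t$.

Since $D_q\le D_J$, either $u\sim v$ and we are done, or $u$ and $v$ are distinct and $\approx$-equivalent in $\omega_q$. In the latter case, the set $F=\{w\in\overline J:D_q(u,w)=0\}$ is finite and consists of corners of leaves. Let $F_0$ be the set of its points that are joined to $u$ by an arc of zero cost within $J$. Take inner chains from $u$ to $v$ with costs tending to $0$. By compactness, all their points approach $F$. If $v\notin F_0$, each chain has a step from near $F_0$ to near $F\setminus F_0$. In the limit, we obtain a jump between corners of distinct leaves, or an inner crossing of zero cost from $F_0$ to $F\setminus F_0$. Both are impossible, so $v\in F_0$ and $u\approx v$ in $\omega_t$.

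\textsc{Step 2: in the whole tree.} If $x_t$ is not a leaf, select the two or three branches based at $x_t$. The core $K$ is then the set of corners of $x_t$. If $x_t$ is a leaf, select the branch that contains the root and is based at a point of the spine close to $x_t$. The core is then a small arc around the corner of $x_t$. The selected branches are tame.

Suppose that $D_t(u,v)=0$, and apply Lemma~\ref{lem:reduce} to chains with costs tending to $0$. Each resulting sequence consists of a bounded number of outer crossings and of inner chains, with at most one passage. Along a subsequence, the pattern is constant and the division points converge. In the limit, each outer crossing joins $\approx$-equivalent points, and each inner chain joins $\simeq$-equivalent points by Step~1. So either $u\simeq v$, or both $u$ and $v$ are $\simeq$-equivalent to points of $K$.

If $x_t$ is not a leaf, all points of $K$ are equivalent and we are done. If it is a leaf, let $K$ shrink to a point and use that $\simeq$ is closed.
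\end{proof}

\subsection{Proof of the topology and of locality}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Proposition~\ref{prop:ab} and compactness, $\bS_t$ is homeomorphic to $\Ci/{\simeq}$. We follow~\cite{LGP}, with a little care because the local minima of $Z_t$ need not be distinct at all times.

View $\Ci$ as the boundary of a disc. Each of $\sim$ and $\approx$ is closed and non-crossing, and its quotient is a non-trivial real tree. For either relation, the convex hulls of the classes are disjoint, their union is closed, and it projects continuously onto this tree. The hulls cover the disc. Otherwise, let $W$ be a component of the complement; it is convex. Its boundary does not lie in a single hull, so it projects onto a non-trivial subtree. The preimage in $\partial W$ of a cut point of this subtree is disconnected. A segment between two of its components lies in a hull and meets $W$, a contradiction.

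Draw the hulls of $\sim$ in the northern hemisphere, and those of $\approx$ in the southern one. By (a), the non-trivial hulls are pairwise disjoint. Together with the remaining points of the equator, they form an upper semicontinuous partition of the sphere into compact connected sets with connected complements. By Moore's theorem~\cite{Moo}, the quotient by such a non-trivial partition is a sphere. Each piece meets the equator along one class of $\simeq$, so this quotient is $\Ci/{\simeq}$. This proves the first claim.

For the second one, fix $t$ and let $\eps<r/72$. The point $x_t$ is almost surely a leaf. Choose a branch whose closure avoids $x_t$, and outside which the labels are within $\eps/2$ of that of $x_t$. For $s\ge t$ close to $t$, it is also a branch of $\omega_s$ by Lemma~\ref{lem:dyn}. By continuity, the normalised labels on both cores are at most $\eps$ in absolute value. The core $K$ at time $t$ contains $x_t$ and has diameter at most $4\eps$. The assumption on $a,b$ thus gives $D_t(a,K)+D_t(K,b)>D_t(a,b)+64\eps$, and the second part of Proposition~\ref{prop:surgery} concludes.
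\end{proof}

\section{R\'emy's diffusion on spheres is ergodic}

We now start from an arbitrary state. The plan is to wait for a Brownian branch that carries most of the mass. With high probability, the marked point then enters this branch and never visits the rest again.

\subsection{A dominant Brownian branch}

\begin{lem}[Entering a Brownian branch]\label{lem:good}
For every $\eps>0$, there exist a finite stopping time $\theta$ and an event $E$, known at that time and of probability at least $1-\eps$, with the following properties. On $E$, the state $\omega_\theta$ has a branch $G$ based at the mark and containing the root. Its mass $M$ satisfies $\theta-M\le\eps M$. Given $E$, $M$ and $\theta$, the closure of $G$, with this root and this mark, is a Brownian state of mass $M$.
\end{lem}

\begin{proof}
Fix a large $L$. The height $B$ of the mark jumps upwards at re-rooting times. Let $\widetilde B$ be the Brownian motion obtained by removing these jumps. By the law of the iterated logarithm for $\widetilde B$, there are arbitrarily large times $t$ with $B_t^2\ge t$.

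Wait for such a time $t$, and set $h=B_t$. With a positive probability depending only on $L$, the following happens before $B$ hits $0$: an excursion above the running minimum since $t$ starts before time $t+h^2$ and lasts at least $3Lh^2$. If this fails, wait for the end of the period and try again. We eventually obtain a first successful excursion, on an interval $[g,g+M]$, and
\[M\ge L(g+B_g^2).\]
It was selected through its duration and its past only. Given these, it is a Brownian excursion. By~\eqref{eq:cont}, it creates a branch $G$, based at a point $p$, which is coded by twice the excursion and has labels $U+V$ up to a constant. So $G$ is a Brownian labelled plane tree of mass $M$ rooted at $p$.

Let $\xi$ be the time that $\widetilde B$ needs, after $g+M$, to decrease by $3B_g$. Set $\theta=g+M+\xi$. We have $\xi=B_g^2\,\xi_1$, where $\xi_1$ has a fixed law and is independent of the past. Hence
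\[\frac{\theta-M}{M}\le\frac{1+\xi_1}{L}.\]
During the first decrease by $B_g$, the mark goes from $p$ to the root. It leaves $G$ untouched and stretches this path to length $2B_g$. A new root is then sampled. Let $E$ be the event that it falls in $G$ and that $\theta-M\le\eps M$. Its probability tends to $1$ as $L\to\infty$.

On $E$, the mark returns to $p$ exactly at time $\theta$, and $G$ is still untouched. The event $E$ depends only on the masses and on independent randomness, and given $E$ the new root is uniform in $G$. We conclude by exchanging the root and the mark in the Brownian state.
\end{proof}

\subsection{Proof of convergence to equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:ergo}]
Fix $\eps>0$ and work on the event $E$ of Lemma~\ref{lem:good}. Let $p$ be the base of $G$. Let $K$ be the complement of $G$ in $\T_\theta$, and let $\kappa=\theta-M$ be its mass. Start a second process $(\omega'_t)_{t\ge M}$ from the closure of $G$. Given $M$ and $\kappa$, each $\omega'_t$ is a Brownian state, and the re-rooting times of $\omega'$ form a Poisson process with intensity $\mathrm dt/(2t)$.

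Drive $\omega_{t+\kappa}$ and $\omega'_t$ with the same Brownian motion, snakes and coins. At a re-rooting time $t$ of $\omega'$, the new root of $\omega$ should fall in $K$ with probability $\kappa/(t+\kappa)$. In this case we declare a failure and let the processes continue independently. Otherwise we use the same root for both. The probability that a failure ever occurs is at most
\[
\int_M^\infty\frac{\kappa}{t}\,\frac{\mathrm dt}{2t}=\frac{\kappa}{2M}\le\frac\eps2 .
\]

Suppose that there is no failure. The spine then never enters $K\setminus\{p\}$. The point $p$ remains a leaf of $\T'_t$, and $\omega_{t+\kappa}$ is obtained from $\omega'_t$ by attaching the fixed labelled tree $K$ at $p$. So $\T'_t\setminus\{p\}$ is a branch common to the two states, and the cores are $K$ and $\{p\}$. By Proposition~\ref{prop:surgery}, corresponding distances in the two surfaces differ by at most $28$ times the oscillation of the labels on $K$. This bound does not depend on $t$. The marks correspond, and the measures differ by the mass $\kappa$ only. Hence the marked GHP distance between
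\[t^{-1/4}\cdot\bS(\omega_t)\qquad\text{and}\qquad(t-\kappa)^{-1/4}\cdot\bS(\omega'_{t-\kappa})\]
tends to $0$ in probability on this event.

Given $E$, $M$ and $\kappa$, the second space is a marked Brownian sphere of unit area as soon as $t\ge\theta$. The coupling succeeds with probability at least $1-3\eps/2$, and $\eps$ is arbitrary. The theorem follows.
\end{proof}

\end{document}
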